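\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}

\title[Rank two Ulrich bundles on Fano threefolds]{Rank two Ulrich bundles\\ on anticanonically embedded Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

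\begin{document}

\begin{abstract}
We prove that every smooth, anticanonically embedded, complex Fano threefold carries an Ulrich bundle of rank $2$, with the single exception of the quadric.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth complex projective variety of dimension $n$, embedded by a very ample divisor $H$. A vector bundle $\cE$ on $X$ is {\sl Ulrich} if all the cohomology groups of $\cE(-H),\dots,\cE(-nH)$ vanish.

D. Eisenbud and F.--O. Schreyer asked in \cite{ESW} whether such a bundle exists and, if so, what its smallest rank is. It is now known that existence can fail (see the survey \cite{An}), so both questions must be studied one class of varieties at a time. Bundles of rank $2$ with $c_1(\cE)=K_X+(n+1)H$ are of particular interest, because they express the Chow form of $X$ as a Pfaffian. They exist on del Pezzo surfaces \cite{ESW} and on all polarized K3 surfaces \cite{Fa2}.

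The next natural case is that of {\sl Fano threefolds} embedded by $H=-K_X$. For $\bP^3$ a bundle of this kind comes from the work of R. Hartshorne and A. Hirschowitz on instantons \cite{HH}. When $H$ generates the Picard group, the problem was studied by M.C. Brambilla and D. Faenzi \cite{BF} and settled by C. Ciliberto, F. Flamini and A.L. Knutsen \cite{CFK}. A. Beauville \cite{Be} treated the threefolds of index $2$, but for the polarization $H/2$.

However, $88$ of the $105$ families of Fano threefolds have Picard number at least $2$. For these, as far as we know, only particular cases have been settled. For instance O. Genc \cite{Ge} dealt with the general blow--up of $\bP^3$ along a sextic of genus $3$. We give the answer for every member of every family.

\medbreak
\noindent
{\bf Theorem A.}
{\it Let $X$ be a smooth complex Fano threefold such that $H=-K_X$ is very ample.
\begin{enumerate}
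\item If $X$ is not isomorphic to the quadric $Q\subseteq\bP^4$, then $(X,H)$ carries an Ulrich bundle $\cE$ of rank $2$ with $c_1(\cE)=3H$.
\item The pair $(Q,-K_Q)$ carries no Ulrich bundle of rank at most $2$.
\end{enumerate}}
\medbreak

Recall that $X$ is {\sl Ulrich--wild} if it has families of arbitrarily large dimension of pairwise non--isomorphic, indecomposable Ulrich bundles.

\medbreak
\noindent
{\bf Theorem B.}
{\it Let $X$ be as in assertion (1) of Theorem A. Then the Chow form of $X$ is the Pfaffian of a skew--symmetric matrix of order $2H^3$ whose entries are linear in the Pl\"ucker coordinates. Moreover $X$ is Ulrich--wild.}
\medbreak

We write $H=L_1+L_2$, modify $\cO_X(L_1)\oplus\cO_X(L_2)$ along disjoint rational curves, and deform the resulting sheaf to a vector bundle. Modifying a bundle along a rational curve and then deforming is a known way of producing instantons: see \cite{BF}, \cite{Fa1}, \cite{JMT}. The difficulty here is to remove all the global sections without creating any higher cohomology. We reduce this to two separate interpolation problems, one for $\vert L_1\vert$ and one for $\vert L_2\vert$. These systems are small enough to be handled directly on each threefold.

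In Section \ref{sFacts} we state the interpolation problem and call its solutions frames. In Section \ref{sBundles} we construct an Ulrich bundle from a frame. Sections \ref{sSeries}, \ref{sLow} and \ref{sRest} exhibit frames, following the classification of Fano threefolds. Theorems A and B are proved in Section \ref{sProofs}.

We number the families as in the tables of \cite{IP} and \cite{MM1}. Thus $\rho$-$m$ is the $m$--th family of Picard number $\rho$, and 4-13 is the family added in the erratum to \cite{MM1}. The descriptions of the families that we use are taken from these sources and from \cite{MM2}.

\section{Splittings and frames}
\label{sFacts}
From now on $X$ is a smooth complex Fano threefold, $H=-K_X$ and $H^3=2g-2$. We use the same symbol for a divisor and its pull--backs, and we write $H^i(L)$ for $H^i\big(X,\cO_X(L)\big)$. On a smooth rational curve $R$, the line bundle of degree $d$ is denoted by $\cO_R(d)$ and the normal bundle by $\cN_R$.

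\begin{definition}
A {\sl splitting} is a pair of divisors $(L_1,L_2)$ with $L_1+L_2=H$ such that $H^i(-L_j)=0$ for all $i$ and $H^i(L_j)=0$ for $i>0$, where $j=1,2$.
\end{definition}

Serre duality gives
\begin{equation}
\label{eDual}
H^i(-L_1)^\vee\cong H^{3-i}(-L_2),\qquad H^1(-2L_1)^\vee\cong H^2(L_1-L_2),
\end{equation}
and the same with the indices exchanged. In particular the condition on $-L_j$ needs to be checked for one $j$ only.

\begin{definition}
Fix a splitting. Let $R\subseteq X$ be a smooth rational curve with $H^1\big(R,\cN_R\big)=0$. Assume that its {\sl degrees} $(a,b):=(L_1R,L_2R)$ are both positive, or are $(0,1)$ or $(1,0)$.
\begin{itemize}
\item If $b\ge1$, then $R$ together with $b-1$ distinct points on it is a {\sl marked curve of the first kind}, of {\sl weight} $(\mathbf{a+1},b-1)$.
\item If $a\ge1$, then $R$ together with $a-1$ distinct points on it is a {\sl marked curve of the second kind}, of {\sl weight} $(a-1,\mathbf{b+1})$.
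\end{itemize}
The position of the boldface entry records the kind.
\end{definition}

Consider finitely many pairwise disjoint marked curves. Let $W_1$ be the union of the curves of the first kind and of the marked points on the curves of the second kind. Define $W_2$ symmetrically.

\begin{definition}
The marked curves form a {\sl frame} if the restriction maps $H^0(L_j)\to H^0\big(W_j,\cO_{W_j}(L_j)\big)$ are bijective for $j=1,2$.

The frame is {\sl regular} if the space $H^1(-2L_1)\oplus H^1(-2L_2)$ either is zero, or is spanned by one class $\xi\in H^1(-2L_j)$ and at least two curves of the frame detect $\xi$. Here $R$ {\sl detects} $\xi$ if $L_jR=1$ and $\xi_{\vert R}\ne0$.
\end{definition}

Thus we have a frame exactly when the weights add up to $(h^0(L_1),h^0(L_2))$ and no non--zero section of $L_j$ vanishes on $W_j$. Most of our splittings are of the following type.

\begin{lemma}
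\label{lFree}
Let $H=L_1+L_2$ with $\vert L_1\vert$ and $\vert L_2\vert$ base point free. Assume that each $L_j$ either defines a morphism with image of dimension at least $2$, or is the class of a fibre of a morphism $X\to\bP^1$ with connected fibres. Then $(L_1,L_2)$ is a splitting.

If neither $L_j$ is a fibre, every frame is regular. If $L_j$ is a fibre, a frame is regular as soon as two of its curves have $L_jR=1$.
\end{lemma}
\begin{proof}
Kodaira's theorem gives $H^i(L_j)=0$ for $i>0$. If the image has dimension at least $2$, then $H^1(-L_j)=H^1(-2L_j)=0$ by Mumford's vanishing theorem. If $L_j$ is a fibre, then $H^1(tL_j)\cong H^1\big(\bP^1,\cO_{\bP^1}(t)\big)$ for all $t$, because $\cO_X$ has no higher direct images. So $H^1(-L_j)=0$, while $H^1(-2L_j)$ is spanned by a class which every section of the fibration detects.

The vanishing of all the groups $H^i(-L_j)$ now follows from \eqref{eDual}. Finally $L_1$ and $L_2$ cannot both be fibres, since $H^3>0$.
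\end{proof}

\begin{lemma}
\label{lBlowUp}
Assume that $H^1(-2L_1)=H^1(-2L_2)=0$. Let $R$ be a curve of the first kind in a frame, with degrees $(a,b)$ such that $a\ge b-1$. If the blow--up $X'$ of $X$ along $R$ is Fano, then it has a regular frame. The same holds with the indices exchanged.
\end{lemma}
\begin{proof}
Let $E$ be the exceptional divisor and set $L_1':=L_1-E$, $L_2':=L_2$. The multiples of $L_2'$ have the same cohomology as those of $L_2$. The restriction of $H^0(L_1)$ to $R$ is onto and $a\ge0$, hence $L_1'$ has no higher cohomology. Since $H^1\big(R,\cO_R(a-b)\big)=0$, we get $H^2(L_1'-L_2')=0$, that is $H^1(-2L_1')=0$. To obtain a frame, keep the other curves and replace $R$ with the fibres of $E$ over its marked points, each of weight $(0,\mathbf1)$.
\end{proof}

\begin{remark}
\label{rGeneral}
We will use the following standard facts without further mention.

A general member $R$ of a family of smooth rational curves covering $X$ has $H^1\big(R,\cN_R\big)=0$ and misses any given subset of codimension $2$ (see \cite{Ko}, Section II.3). The same vanishing holds if $R$ lies on a smooth surface $\Sigma$, with $R^2\ge-1$ on $\Sigma$ and $\Sigma R\ge-1$. The fibres of the blow--up of a curve, and the components of the reducible fibres of a conic bundle, have normal bundle $\cO_R\oplus\cO_R(-1)$.

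The conditions on $W_1$ and $W_2$ are open. So, when the marked curves are general in irreducible families, the two conditions may be checked separately. If a family has a member through $k$ general points of $X$, then $k$ marked points on its general member are general points of $X$.
\end{remark}

\section{From frames to Ulrich bundles}
\label{sBundles}
In this section we fix a splitting and a regular frame $R_1,\dots,R_m$. We set
$$
\cG:=\cO_X(L_1)\oplus\cO_X(L_2),\qquad \cT_i:=\cO_{R_i}(HR_i-1),\qquad \cT:=\bigoplus_{i=1}^m\cT_i .
$$
Notice that $\cT_i\otimes\omega_X\cong\cO_{R_i}(-1)$.

\begin{lemma}
\label{lIso}
A general morphism $\varphi\colon\cG\to\cT$ is surjective and induces a bijection on global sections.
\end{lemma}
\begin{proof}
Both properties are open, so one example is enough. Let $R=R_i$ be of the first kind, with degrees $(a,b)$ and set of marked points $Z$. Choose $u\in H^0\big(\cO_R(b-1)\big)$ with divisor $Z$, and $v\in H^0\big(\cO_R(a-1)\big)$ without zeros on $Z$. If $a=0$, then $Z$ is empty and $v=0$. For $\varepsilon\ne0$ the formula
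$$
\varphi_i(s_1,s_2)=us_1+\varepsilon vs_2
$$
defines a surjection $\cG\to\cT_i$. Let $r$ be a linear left inverse of the multiplication $u\colon H^0\big(\cO_R(L_1)\big)\to H^0\big(\cT_i\big)$. The map $w\mapsto\big(r(w),(\varepsilon v)^{-1}w_{\vert Z}\big)$ is an isomorphism
$$
H^0\big(\cT_i\big)\longrightarrow H^0\big(\cO_R(L_1)\big)\oplus H^0\big(\cO_Z(L_2)\big).
$$
Its composition with $H^0(\varphi_i)$ is
$$
(s_1,s_2)\longmapsto\big(s_{1\vert R}+\varepsilon\, r(vs_2),\ s_{2\vert Z}\big),
$$
which also makes sense for $\varepsilon=0$. We treat the curves of the second kind symmetrically, with the same $\varepsilon$. For $\varepsilon=0$ all these maps together give the direct sum of the restrictions to $W_1$ and $W_2$, which is bijective. Hence $H^0(\varphi)$ is bijective for general $\varepsilon$.
\end{proof}

Fix a general $\varphi$. For $I\subseteq\{1,\dots,m\}$ let $\cF_I$ be defined by
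\begin{equation}
\label{eKernel}
0\longrightarrow\cF_I\longrightarrow\cG\longrightarrow\cT_I:=\bigoplus_{i\in I}\cT_i\longrightarrow0 .
\end{equation}
Let $R=R_i$ with $i\in I$. The kernel $\cS$ of $\cG_{\vert R}\to\cT_i$ is isomorphic to $\cO_R(1)$. Since $\cN_R$ has degree $HR-2$, we have $\cN_R^\vee\otimes\cT_i\cong\cN_R(1)$. Thus the restriction of \eqref{eKernel} to $R$ yields
\begin{equation}
\label{eRestriction}
0\longrightarrow\cN_R(1)\longrightarrow\cF_I\otimes\cO_R\longrightarrow\cS\longrightarrow0 .
\end{equation}
The degrees of $R$ are non--negative, hence
\begin{equation}
\label{eVanishing}
\Ext^k(\cG,\cT_i)=H^k\big(\cO_R(b-1)\oplus\cO_R(a-1)\big)=0,\qquad k\ge1 .
\end{equation}

\begin{lemma}
\label{lExt}
If $I$ omits at most one index, then $\Ext^2(\cF_I,\cF_I)=0$.
\end{lemma}
\begin{proof}
We show that the dual space $\Ext^1(\cF_I,\cF_I\otimes\omega_X)$ is zero. For $R=R_i$ with $i\in I$, Sequence \eqref{eRestriction} gives
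$$
0\longrightarrow\cS^\vee(-1)\longrightarrow\sHom(\cF_I,\cT_i\otimes\omega_X)\longrightarrow\cN_R^\vee(-2)\longrightarrow0 .
$$
The summands of $\cN_R$ have degree at least $-1$, so the outer terms have no sections. It follows that $\Hom(\cF_I,\cT_I\otimes\omega_X)=0$ and that there is an inclusion
\begin{equation}
\label{eInclusion}
H^1\big(R,\cS^\vee(-1)\big)\subseteq\Ext^1(\cF_I,\cT_i\otimes\omega_X).
\end{equation}
By the first fact, the space we are interested in is the kernel of
$$
\psi\colon\Ext^1(\cF_I,\cG\otimes\omega_X)\longrightarrow\Ext^1(\cF_I,\cT_I\otimes\omega_X).
$$
By \eqref{eVanishing} we have $\Ext^2(\cG,\cF_I)\cong\Ext^2(\cG,\cG)$. Dually, restriction identifies the source of $\psi$ with
$$
\Ext^1(\cG,\cG\otimes\omega_X)=H^1(-2L_1)\oplus H^1(-2L_2).
$$
If this is zero we are done.

Otherwise we may assume that it is spanned by $\xi\in H^1(-2L_2)$, which we view in $\Ext^1\big(\cO_X(L_2),\omega_X(L_1)\big)$. By regularity some $R=R_i$ with $i\in I$ detects $\xi$. The $i$--th component of $\psi(\xi)$ lies in the subspace \eqref{eInclusion}. It is obtained by composing $\xi_{\vert R}$ with the projection $\cS\to\cO_R(L_2)$ and with the twist by $\omega_X$ of the component $\cO_R(L_1)\to\cT_i$ of $\varphi$. Since $L_2R=1$, this component is a general map between line bundles of the same degree, hence an isomorphism. Then $\cS\to\cO_R(L_2)$ is an isomorphism too. We conclude that $\psi(\xi)\ne0$.
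\end{proof}

\begin{theorem}
\label{tMain}
If $X$ has a regular frame, then there is a vector bundle $\cE$ of rank $2$ on $X$ with $c_1(\cE)=3H$ such that $\cE(-H)$, $\cE(-2H)$ and $\cE(-3H)$ have no cohomology.
\end{theorem}
\begin{proof}
Let $\cF:=\ker(\varphi)$. By Lemma \ref{lIso} and the definition of a splitting, $\cF$ and $\cF(-H)$ have no cohomology. We will deform $\cF$ to a vector bundle.

Near a point of $R=R_i$ the sheaf $\cF$ is the sum of the ideal $(x,y)$ of $R$ and of $\cO_X$. Hence it has the local resolution
\begin{equation}
\label{eResolution}
0\longrightarrow\cO_X\xrightarrow{(x,y,0)}\cO_X^{\oplus3}\longrightarrow\cF\longrightarrow0 .
\end{equation}
Near $R$ we have $\sExt^1(\cF,\cO_X)\cong\cT_i^\vee\otimes\det(\cN_R)\cong\cO_R(-1)$, and therefore
$$
\sExt^2(\cT_i,\cF)\cong\sExt^1(\cF,\cF)\cong\cF\otimes\cO_R(-1).
$$
By \eqref{eRestriction} this sheaf maps onto $\cS(-1)\cong\cO_R$ with kernel $\cN_R$. We obtain a linear form
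$$
\sigma_i\colon\Ext^1(\cF,\cF)\to\Ext^2(\cT_i,\cF)\to H^0\big(\sExt^2(\cT_i,\cF)\big)\to H^0\big(\cO_R\big)=\bC .
$$

We claim that the three arrows are onto. For the third one this follows from $H^1\big(R,\cN_R\big)=0$. For the second one it follows from the local--to--global spectral sequence, since the sheaves $\sExt^k(\cT_i,\cF)$ are supported on a curve. For the first one let $I$ be the complement of $\{i\}$, so that $\cF$ is the kernel of $\cF_I\to\cT_i$. The sheaves $\cF_I$ and $\cG$ agree near $R$, thus $\Ext^1(\cF_I,\cT_i)=0$ by \eqref{eVanishing}. Together with Lemma \ref{lExt} this gives $\Ext^2(\cF_I,\cF)=0$, which proves the claim.

So there is $\eta\in\Ext^1(\cF,\cF)$ with $\sigma_i(\eta)\ne0$ for all $i$. By Lemma \ref{lExt} the sheaf $\cF$ is unobstructed. Hence $\eta$ is the Kodaira--Spencer class of a flat family $\{\cF_t\}$ over a smooth pointed curve with local parameter $t$. Locally the family is the cokernel of a lifting $(x+t\alpha,y+t\beta,t\gamma)$ of the map in \eqref{eResolution}. The projection $\cF\otimes\cO_R\to\cS$ is given by the third coordinate, so $\gamma_{\vert R}$ equals the constant $\sigma_i(\eta)$ up to a unit. Thus $\gamma$ is a unit and the cokernel is free where $t\ne0$. Since $X$ is proper, $\cF_t$ is a vector bundle for general $t$.

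We have $c_1(\cF_t)=H$, and by semicontinuity $\cF_t$ and $\cF_t(-H)$ have no cohomology. By Serre duality the same holds for $\cF_t(-2H)\cong\cF_t^\vee\otimes\omega_X$. We take $\cE:=\cF_t(H)$.
\end{proof}

\section{Two large series of threefolds}
\label{sSeries}
Whenever $X$ is presented as the blow--up of a threefold $Y$ along a smooth curve $\Gamma$, the exceptional divisor is denoted by $E$. A curve in $Y$ is identified with its strict transform.

\subsection{Threefolds with many conics}
Let $V_d$ be a del Pezzo threefold of degree $d$, and let $V_6\subseteq\bP^2\times\bP^2$ be the flag threefold. On $V_d$ we set $h:=-K/2$, while on $\bP^3$ and $Q$ we let $h$ be the hyperplane class.

\begin{proposition}
\label{pConics}
The following threefolds have a regular frame.
\begin{enumerate}
\item $X=Y=V_d$ with $2\le d\le6$, and the blow--ups of $Y=V_d$ in the families 2-5, 2-10, 2-11, 2-14, 2-16, 2-19, 2-20, 2-22, 2-26, 3-13, 3-16, 3-20.
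\item The blow--ups of $Y=\bP^3$ in the families 2-4, 2-9, 2-12, 2-15.
\item The blow--ups of $Y=Q$ in the families 2-7, 2-13, 2-17, 2-21, 2-23.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $L_1:=h$ and $L_2:=H-h$. For the blow--ups of Picard number $2$ both extremal rays have length $1$. So $L_1$ and $L_2$ define the two extremal contractions and span the nef cone (\cite{MM2}, Theorem 5.1). In the families 3-13, 3-16 and 3-20, the divisor $L_2$ is the pull--back of the hyperplane class of $\bP^2$, $\bP^3$ and $Q$ respectively. Thus Lemma \ref{lFree} applies in all cases.

We call {\sl conics} the general lines of $Y$ in case (1), the general secant lines of $\Gamma$ in case (2), and the general lines of $Q$ meeting $\Gamma$ in case (3). They cover $X$ and have degrees $(1,1)$.

We claim that every subspace $U\subseteq H^0(L_j)$ of dimension at least $2$ maps onto $H^0\big(\cO_R(1)\big)$ for a general conic $R$ in a suitable family. It suffices to show that a non--constant rational function is non--constant on $R$. Let $M$ be the class of the pencil without fixed components defined by this function, on $Y$ in case (1) and on $X$ otherwise. The conic misses the base locus, so we need $MR>0$. In case (1) this holds for some family of lines, because the classes of the lines span the space of $1$--cycles of $Y$. In the other cases $M$ is nef, as no extremal contraction of $X$ is small. Hence it is a non--zero, non--negative combination of $L_1$ and $L_2$, and the claim follows.

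By induction, a subspace of dimension $2k$ restricts bijectively to $k$ suitable disjoint conics. It remains to reduce to even dimensions, which we do in two steps.

If $h^0(L_2)$ is odd, we take one general curve of the first kind. In case (1) it is a smooth curve of $h$--degree $2$ in a hyperplane section of $Y$, of weight $(\mathbf3,1)$. Here $h$ is very ample, because $h^0(L_2)=4$ on $V_2$. In case (2) it is a line meeting $\Gamma$, and in case (3) it is a line of $Q$. Both have weight $(\mathbf2,1)$. This marked curve imposes independent conditions, and the sections of $L_2$ which are left form a space of even dimension.

If the sections of $L_1$ which are left form a space of odd dimension, then $X\ne Y$. We add a general fibre of $E$, of weight $(\mathbf1,0)$. It imposes a new condition, since $\Gamma$ does not lie in the span of the previous curve, if there is one. Indeed that curve is either a line different from $\Gamma$, or a plane curve disjoint from $\Gamma$.

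We complete the frame with conics. When $L_2$ is a fibre, $h^0(L_2)=2$ and $h^0(L_1)\ge4$, so at least two conics occur. Thus the frame is regular.
\end{proof}

\subsection{Products and their blow--ups}
Let $B$ be a del Pezzo surface. We consider $\bP^1\times B$, and its blow--up along a smooth curve $\Gamma$ which projects isomorphically onto a curve $\Delta\subseteq B$. The following families are blow--ups of this type.
\begin{itemize}
\item $B=\bP^2$ and $\deg(\Delta)\le3$: the families 3-5, 3-7, 3-8, 3-11, 3-12, 3-15, 3-17, 3-21, 3-22, 3-24, 3-26.
\item $B=\bP^2$, $\deg(\Delta)=4$ and $\Gamma$ has degree $4$ over $\bP^1$: the family 3-3.
\item $B=\bP^1\times\bP^1$ and $\Delta$ has bidegree $(2,2)$ or $(1,1)$: the families 4-1, 4-3, 4-6, 4-8, 4-13.
\item $B=\mathbb F_1$ and $\Delta$ is the pull--back of a line or the $(-1)$--curve: the families 4-5, 4-7, 4-11.
\end{itemize}

\begin{proposition}
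\label{pProducts}
The products $\bP^1\times B$ and the blow--ups listed above have a regular frame.
\end{proposition}
\begin{proof}
For a product we set $\Gamma=\Delta=\emptyset$. Let $L_1$ be the class of a fibre of $X\to\bP^1$, so that $L_2=L_1-K_B-E$. As in Lemma \ref{lFree}, the multiples of $L_1$ have the cohomology of the corresponding line bundles on $\bP^1$. Restricting $\cO_X(H)$ to two general fibres, which are del Pezzo surfaces, we get $H^2(H-2L_1)=0$. By \eqref{eDual} this means that $H^1(-2L_2)=0$.

Let $E'\cong\bP^1\times\Delta$ be the strict transform of $\bP^1\times\Delta$. Its rulings over $\Delta$ have degrees $(1,0)$. So $L_2$ restricts on $E'$ to the pull--back of a line bundle $\cA$ on $\Delta$. The degree of $\cA$ is the $H$--degree of $\{t\}\times\Delta\subseteq E'$. It is positive, and equals $8$ in the family 3-3, hence $H^1\big(\Delta,\cA\big)=0$. Moreover $L_2-E'=L_1-K_B-\Delta$, and in each case $-K_B-\Delta$ has no higher cohomology on $B$. Thus $(L_1,L_2)$ is a splitting and
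$$
h^0(L_2)=h^0\big(\Delta,\cA\big)+2h^0\big(B,-K_B-\Delta\big).
$$

Take $h^0\big(\Delta,\cA\big)$ general rulings of $E'$ with weight $(0,\mathbf1)$, and $h^0\big(B,-K_B-\Delta\big)$ general curves $\bP^1\times\{p\}$ with weight $(0,\mathbf2)$. A section of $L_2$ vanishing on the former vanishes on $E'$. If it also vanishes on the latter, it is zero. One more curve $\bP^1\times\{p\}$, with weight $(\mathbf2,0)$, completes the frame. There are at least two curves and all have $L_1R=1$, so the frame is regular.
\end{proof}

\section{Blow--ups along curves of low degree}
\label{sLow}
In this section $Y$ is $\bP^3$ or $Q$, and again $L_1:=h$, $L_2:=H-h$. The sections of $L_2$ are the cubics through $\Gamma$ if $Y=\bP^3$, and the quadric sections through $\Gamma$ if $Y=Q$. In each case below they cut out $\Gamma$ and $L_2$ is not a fibre. So every frame is regular by Lemma \ref{lFree}.

A fibre of $E$ has weight $(\mathbf1,0)$. A line meeting $\Gamma$ transversally in $k$ points has weight $(0,\mathbf{4-k})$ or $(\mathbf2,2-k)$ if $Y=\bP^3$. It has weight $(0,\mathbf{3-k})$ or $(\mathbf2,1-k)$ if $Y=Q$.

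\begin{proposition}
\label{pLow}
The space $\bP^3$ and the threefolds in the families 2-25, 2-27, 2-28, 2-29, 2-30, 2-31, 2-33, 3-6, 3-10, 3-25 have a regular frame.
\end{proposition}
\begin{proof}
In each case the weights listed below add up to $(h^0(L_1),h^0(L_2))$. The image of $W_1$ in $Y$ consists of points and lines which visibly span the ambient projective space. We check the condition on $W_2$. Several rulings of the same quadric surface are always taken in the same family.

\smallskip
{\sl 2-25: $\Gamma\subseteq\bP^3$ is an elliptic quartic, $h^0(L_2)=8$.} Take four fibres of $E$. On each of two smooth quadrics through $\Gamma$ take two rulings, of weight $(0,\mathbf2)$. On such a quadric $L_2$ has bidegree $(1,1)$. So a cubic through $\Gamma$ and $W_2$ would contain both quadrics.

\smallskip
{\sl 3-6: $\Gamma\subseteq\bP^3$ is an elliptic quartic and a line, $h^0(L_2)=4$.} Take four fibres of $E$. On each of two general quadrics through the quartic take one general ruling, of weight $(0,\mathbf2)$. No plane contains this ruling and the two points of the quadric on the line. So again the cubic would contain both quadrics.

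\smallskip
{\sl 2-27: $\Gamma\subseteq\bP^3$ is a twisted cubic, $h^0(L_2)=10$.} Take four fibres of $E$ and five secant lines of weight $(0,\mathbf2)$. Three of them lie on a smooth quadric through $\Gamma$ and two are general. On the quadric these secants have bidegree $(1,0)$ and $L_2$ has bidegree $(2,1)$. So the cubic contains the quadric, and the residual plane would contain two skew lines.

\smallskip
{\sl 3-25: $\Gamma\subseteq\bP^3$ is a pair of skew lines, $h^0(L_2)=12$.} Take two fibres of $E$ over each line, and three general lines of weight $(0,\mathbf4)$. Five general lines lie on no cubic. Indeed the quadric through three of them meets the other two in four general points. This forces the cubic to contain the quadric, and the residual plane would contain two skew lines.

\smallskip
{\sl $\bP^3$: $\Gamma=\emptyset$, $h^0(L_2)=20$.} Take four general lines of weight $(0,\mathbf4)$ and two of weight $(\mathbf2,2)$. By the previous case the first four impose $16$ conditions, and the four marked points are general.

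\smallskip
{\sl 2-28: $\Gamma\subseteq\bP^3$ is a plane cubic, $h^0(L_2)=11$.} Take two fibres of $E$, a general line of weight $(\mathbf2,2)$, and three general lines meeting $\Gamma$, of weight $(0,\mathbf3)$. Three skew lines impose $9$ conditions on quadrics, hence already on the cubics containing the plane of $\Gamma$. The two marked points are general.

\smallskip
{\sl 2-30: $\Gamma\subseteq\bP^3$ is a conic, $h^0(L_2)=13$.} Take two fibres of $E$ and a general line of weight $(\mathbf2,2)$. Add three rulings of weight $(0,\mathbf3)$ on a smooth quadric through $\Gamma$, and a general secant line of weight $(0,\mathbf2)$. The latter has normal bundle $\cO_R(1)\oplus\cO_R(-1)$. On the quadric $L_2$ has bidegree $(2,2)$, so the cubic contains the quadric. The residual plane would contain the secant and two general points.

\smallskip
{\sl 2-33: $\Gamma\subseteq\bP^3$ is a line, $h^0(L_2)=16$.} Take two fibres of $E$ and a general line of weight $(\mathbf2,2)$. Add two general lines $R_1,R_2$ of weight $(0,\mathbf4)$, and two general lines $R_3,R_4$ meeting $\Gamma$, of weight $(0,\mathbf3)$. A cubic through $\Gamma,R_1,\dots,R_4$ cannot contain the quadric through $\Gamma,R_1,R_2$, since $R_3$ and $R_4$ are skew. It cuts on this quadric a residual divisor of bidegree $(0,3)$, which passes through the second intersection points with $R_3$ and $R_4$. So these cubics form a space of dimension at most $2$, and the two marked points are general.

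\smallskip
{\sl 2-29: $\Gamma\subseteq Q$ is a conic, $h^0(L_2)=9$.} Take three fibres of $E$ and a general line of weight $(\mathbf2,1)$. On each of two smooth hyperplane sections through $\Gamma$ take two rulings, of weight $(0,\mathbf2)$. A divisor in $\vert L_2\vert$ through the four rulings is the union of the two hyperplane sections, so it misses the marked point.

\smallskip
{\sl 3-10: $\Gamma\subseteq Q$ is a pair of disjoint conics, $h^0(L_2)=4$.} Take five fibres of $E$. On each of two general hyperplane sections through the first conic take one general ruling, of weight $(0,\mathbf2)$. As for 3-6, a divisor in $\vert L_2\vert$ through these rulings is the union of the two hyperplane sections. This union does not contain the second conic.

\smallskip
{\sl 2-31: $\Gamma\subseteq Q$ is a line, $h^0(L_2)=11$.} Take a fibre of $E$, a general line of weight $(\mathbf2,1)$, and three general lines meeting $\Gamma$, of weights $(\mathbf2,0)$, $(0,\mathbf2)$, $(0,\mathbf2)$. On a smooth hyperplane section through $\Gamma$ add two rulings disjoint from $\Gamma$, of weight $(0,\mathbf3)$. A quadric through $\Gamma$ and these rulings contains the hyperplane section. The residual hyperplane would contain two skew lines and a general point.
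\end{proof}

\begin{proposition}
\label{pFibres}
The threefolds in the families 3-18, 3-23, 3-30, 4-4, 4-9, 4-12, 5-1, 5-2 have a regular frame.
\end{proposition}
\begin{proof}
These threefolds are obtained by blowing up fibres of $E$:
\begin{itemize}
\item one, two or three fibres in 2-29 give 3-18, 4-4, 5-1;
\item one fibre in 2-30 gives 3-23;
\item one or two fibres in 2-33 give 3-30, 4-12;
\item one or two fibres over the same line in 3-25 give 4-9, 5-2.
\end{itemize}
In the four corresponding frames above, the fibres of $E$ may be any distinct ones, provided that the other curves are chosen afterwards. So we may assume that the frame contains the centres of the blow--up, and Lemma \ref{lBlowUp} applies.
\end{proof}

\section{The remaining families}
\label{sRest}

\subsection{Conic bundles}
Assume that $L_j$ is pulled back from the base of a conic bundle with discriminant curve $\Delta$. A component of a reducible fibre has weight $(\mathbf1,0)$ if $j=1$, and $(0,\mathbf1)$ if $j=2$. It imposes the vanishing at one point of $\Delta$. We call it a {\sl half--fibre}. If no divisor in $\vert L_j\vert$ contains $\Delta$, then general half--fibres impose independent conditions on any subspace of $H^0(L_j)$, until no section is left.

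\begin{proposition}
\label{pBundles}
The threefolds in the families 2-6, 2-8, 2-18, 2-24, 3-1, 3-2, 3-4 have a regular frame.
\end{proposition}
\begin{proof}
Lemma \ref{lFree} applies to all the pairs $(L_1,L_2)$ below. When $L_1$ is a fibre, at least two of the chosen curves have $L_1R=1$.

\smallskip
{\sl 2-6.} There are two conic bundles over $\bP^2$ with sextic discriminants. Let $L_1$, $L_2$ be the pull--backs of a line, and take three general half--fibres of each bundle. They can be chosen disjoint. Indeed both bundles have relative Picard number $1$, so the surfaces swept out by their half--fibres are pull--backs from the two planes and have no common component.

\smallskip
{\sl 3-1.} Here $X$ is a double cover of $(\bP^1)^3$ branched in tridegree $(2,2,2)$. Set $L_1:=(1,0,0)$ and $L_2:=(0,1,1)$. The three conic bundles over $\bP^1\times\bP^1$ have discriminants of bidegree $(4,4)$. Take four general half--fibres over the last two factors, of weight $(0,\mathbf1)$. Add two half--fibres over the first two factors, of weight $(\mathbf1,0)$, lying in different members of $\vert L_1\vert$. Disjointness follows as for 2-6.

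\smallskip
{\sl 2-8.} Here $X$ is a double cover of the blow--up of $\bP^3$ at a point $p$, branched along a quartic surface with a double point at $p$. Let $L_1$ and $L_2$ be the classes of a general plane and of a plane through $p$. Thus $h^0(L_1)=4$, $h^0(L_2)=3$, and $L_2$ defines a conic bundle with sextic discriminant.

A general plane through $p$ cuts a quartic curve with one node, which has $16$ bitangents missing $p$. Over each of them lie two $(-1)$--curves of the smooth surface over the plane, with degrees $(1,1)$. A bitangent in a second general plane through $p$ meets at most one of these $16$ lines. So we can take two such curves over skew lines, with weight $(\mathbf2,0)$. Three general half--fibres complete the frame.

\smallskip
{\sl 2-18 and 3-4.} The first is a double cover of $\bP^1\times\bP^2$ branched in bidegree $(2,2)$. It is a conic bundle over $\bP^2$ with quartic discriminant, and the second is its blow--up along a smooth fibre. Set $L_1:=(1,0)$. Then $\vert L_2\vert$ is the system of all plane conics, or of those through a point.

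The surface over a general line of $\bP^2$ is a del Pezzo surface of degree $4$, on which the two projections give complementary pencils of conics. A general conic in any other pencil has degrees $(1,2)$. Take it with weight $(\mathbf2,1)$, and add five, respectively four, general half--fibres.

\smallskip
{\sl 2-24.} Here $X\subseteq\bP^2\times\bP^2$ has bidegree $(1,2)$. Set $L_1:=(0,1)$ and $L_2:=(2,0)$. The first projection is a conic bundle with cubic discriminant. The surface over a general line is the second plane blown up at four points. A general conic through three of them has degrees $(2,2)$. Take it with weight $(\mathbf3,1)$, and add five general half--fibres.

\smallskip
{\sl 3-2.} Here $X\in\vert2T+(2,3)\vert$ on $\bP\big(\cO\oplus\cO(-1,-1)^{\oplus2}\big)$ over $\bP^1\times\bP^1$, where $T$ is the tautological divisor, with equation $u$. Set $L_1:=(1,0)$ and $L_2:=T+(1,1)$, so that $h^0(L_2)=6$. A general $\Sigma\in\vert(0,1)\vert$ is a smooth quadric blown up at two points, and $L_2$ restricts to the hyperplane class of this quadric. The general rulings have degrees $(1,1)$.

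The sections of $L_2$ vanishing on two disjoint rulings of $\Sigma$ vanish on $\Sigma$. So they form the space $H^0(L_2-\Sigma)=u\cdot H^0(L_1)$. A general ruling of a second surface removes these too. We give these three curves weight $(0,\mathbf2)$, and add a ruling of a third surface with weight $(\mathbf2,0)$.
\end{proof}

\subsection{Blow--ups of cones}

\begin{proposition}
\label{pCones}
The threefolds in the families 2-35, 2-36, 3-29, 3-31 have a regular frame.
\end{proposition}
\begin{proof}
Lemma \ref{lFree} applies to the three pairs below, and no $L_j$ is a fibre.

\smallskip
{\sl 2-35.} Here $X$ is the blow--up of $\bP^3$ at a point $p$. Let $L_1=L_2$ be the class of the quadrics through $p$, so that $h^0(L_j)=9$. Take three general lines with weights $(\mathbf3,1)$, $(\mathbf3,1)$, $(1,\mathbf3)$, and three general lines through $p$ with weights $(\mathbf2,0)$, $(0,\mathbf2)$, $(0,\mathbf2)$. In $\bP^3$, the set $W_1$ consists of three skew lines and a general point. The set $W_2$ consists of a plane conic, a general line and two general points. Neither lies on a quadric.

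\smallskip
{\sl 3-31.} Here $X$ is the blow--up of the vertex of the cone in $\bP^4$ over a smooth quadric surface. Let $L_1$ be the hyperplane class. Then $\vert L_2\vert$ is cut by the quadrics through the vertex, and $(h^0(L_1),h^0(L_2))=(5,13)$. Take a general plane section of weight $(\mathbf3,3)$ and a general line of weight $(\mathbf2,1)$. They span $\bP^4$. Add three disjoint rulings of a smooth hyperplane section, of weight $(0,\mathbf3)$. A quadric through them contains this section. The residual hyperplane would contain the vertex and four general points.

\smallskip
{\sl 2-36.} Here $X$ is the blow--up of the vertex of $\bP(1,1,1,2)$, with coordinates $x_0,x_1,x_2,y$. Let $\vert L_1\vert$ and $\vert L_2\vert$ be given by the forms of degrees $2$ and $3$, so that $(h^0(L_1),h^0(L_2))=(7,13)$. Take three general curves, each lying on its own surface $y=q(x)$. The first, $C$, lies over a conic and has weight $(3,\mathbf7)$. The other two, $R$ and $R'$, lie over lines and have weights $(1,\mathbf4)$ and $(\mathbf3,2)$.

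The set $W_1$ consists of $R'$, which imposes three conditions, and of four general points. For $W_2$ we may write $C=\{y=q=0\}$ and $R=\{y-q'=x_0=0\}$. The cubic forms vanishing on $C$ are the $y\ell+q\ell'$ with $\ell,\ell'$ linear, and they form a space of dimension $6$. As $q$ and $q'$ are coprime modulo $x_0$, the curve $R$ imposes four conditions on them. The two marked points of $R'$ are general.

\smallskip
{\sl 3-29.} Blow up the previous threefold along $R$. Contracting the strict transform of $\{x_0=0\}$ exhibits the result as the blow--up of 2-35 along a line in its exceptional plane, which is 3-29. The curve $R$ is of the second kind with degrees $(2,3)$, so Lemma \ref{lBlowUp} applies.
\end{proof}

\begin{proposition}
\label{pSections}
The threefolds in the families 3-9, 3-14, 3-19, 4-2 have a regular frame.
\end{proposition}
\begin{proof}
In these cases $Y=\bP\big(\cO_B\oplus\cO_B(N)\big)$ over a surface $B$. The curve $\Gamma$ lies on a section $D$ with normal bundle $\cO_B(N)$, over a smooth curve $\Delta\subseteq B$. For 3-9, 3-14 and 3-19 we have $B=\bP^2$, and the degrees of $(N,\Delta)$ are $(2,4)$, $(1,3)$ and $(1,2)$ respectively. For 4-2 we have $B=\bP^1\times\bP^1$, $N=(1,1)$ and $\Delta=(2,2)$.

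Let $\pi\colon X\to B$ be the projection. Set $A:=-K_B-N$, $L_1:=D$ and $L_2:=D+A-E$. Let $y$, $u$ and $\delta$ be equations of $D$, of the negative section and of $\Delta$. Then
\begin{gather*}
\pi_*\cO_X(L_1)=y\,\cO_B\oplus u\,\cO_B(N),\qquad
\pi_*\cO_X(L_2)=y\,\cO_B(A)\oplus u\delta\,\cO_B(-K_B-\Delta),\\
\pi_*\cO_X(L_2-L_1)=\cO_B(A-\Delta),
\end{gather*}
and there are no higher direct images. All the direct images of $\cO_X(-L_1)$ vanish. It follows that $(L_1,L_2)$ is a splitting.

For $W_1$ take one general fibre of $\pi$, of weight $(\mathbf2,0)$, and $h^0(B,N)-1$ general fibres of $E$, of weight $(\mathbf1,0)$. No section of $L_1$ vanishes on them, since $N-\Delta$ is not effective.

Let $k:=h^0(B,-K_B-\Delta)$. For $W_2$ take $k$ general fibres of $\pi$, of weight $(0,\mathbf2)$. Add the strict transforms of the fibres of $Y$ over $h^0(B,A)-k$ general points of $\Delta$, of weight $(0,\mathbf1)$. If $y\alpha+u\delta\beta$ vanishes on $W_2$, then $\beta=0$ and $\alpha$ vanishes at all the chosen points of $B$. In the four cases $h^0(B,A-\Delta)\le k\le h^0(B,A)$, hence $\alpha=0$. So we have a frame.

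We have $H^1(-2L_1)=0$ because $L_1$ is nef and big. The group $H^1(-2L_2)$ is dual to $H^2(B,A-\Delta)$. It vanishes except for 3-9, where $A-\Delta=K_B$. In that case relative duality gives $R^1\pi_*\cO_X(-2L_2)\cong\cO_B$. By base change, the generator $\xi$ of $H^1(-2L_2)$ spans the first cohomology group of $\cO_X(-2L_2)$ on every fibre of $\pi$. This group maps onto the corresponding group of each component of the fibre. Thus the five chosen fibres of $E$ detect $\xi$.
\end{proof}

\section{Proofs of the main theorems}
\label{sProofs}
For a bundle $\cF$ of rank $2$ with $c_1(\cF)=H$, the Riemann--Roch theorem gives
\begin{equation}
\label{eRR}
\chi(\cF)=g+3-c_2(\cF)H,\qquad\chi(\cF\otimes\cF^\vee)=g+3-2c_2(\cF)H .
\end{equation}

\begin{proof}[Proof of Theorem A]
Assume first that $H$ generates the Picard group. Then we quote the following result of \cite{CFK}: every smooth prime Fano threefold of degree $2g-2$ in $\bP^{g+1}$ carries a stable Ulrich bundle of rank $2$ with determinant $\cO_X(3)$.

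The divisor $H$ is not very ample on $V_1$, nor in the families 2-1, 2-2, 2-3. Every other Fano threefold different from $Q$ appears in the following table.
$$
\begin{array}{|c|l|}\hline
\text{Proposition}&\text{Threefolds}\\ \hline
\ref{pConics}&\text{$V_2$, $V_3$, $V_4$, $V_5$, 2-4, 2-5, 2-7, 2-9 to 2-17, 2-19 to 2-23,}\\
&\text{2-26, 2-32, 3-13, 3-16, 3-20}\\ \hline
\ref{pProducts}&\text{2-34, 3-3, 3-5, 3-7, 3-8, 3-11, 3-12, 3-15, 3-17, 3-21,}\\
&\text{3-22, 3-24, 3-26 to 3-28, 4-1, 4-3, 4-5 to 4-8, 4-10,}\\
&\text{4-11, 4-13, 5-3, Picard number at least $6$}\\ \hline
\ref{pLow}&\text{$\bP^3$, 2-25, 2-27 to 2-31, 2-33, 3-6, 3-10, 3-25}\\ \hline
\ref{pFibres}&\text{3-18, 3-23, 3-30, 4-4, 4-9, 4-12, 5-1, 5-2}\\ \hline
\ref{pBundles}&\text{2-6, 2-8, 2-18, 2-24, 3-1, 3-2, 3-4}\\ \hline
\ref{pCones}&\text{2-35, 2-36, 3-29, 3-31}\\ \hline
\ref{pSections}&\text{3-9, 3-14, 3-19, 4-2}\\ \hline
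\end{array}
$$
Thus assertion (1) follows from Theorem \ref{tMain}.

For assertion (2) it is enough to exclude rank $2$, since the sum of two Ulrich line bundles is Ulrich. An Ulrich bundle $\cE$ of rank $2$ satisfies $c_1(\cE)H^2=(K_X+4H)H^2$ (see \cite{CH}, Lemma 2.4). On $Q$ this forces $c_1(\cE)=3H$. Here $g=28$, so \eqref{eRR} gives $c_2(\cE(-H))H=31$. This is impossible, because $H$ is divisible by $3$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\cE$ be the bundle of Theorem A. We have $\det(\cE)\cong\omega_X(4H)$ and $h^0\big(X,\cE\big)=2H^3$. The assertion on the Chow form is then the Pfaffian formula of \cite{ESW}, Section 3.

For wildness we use a criterion of \cite{FPL}: it suffices to find non--isomorphic stable Ulrich bundles $\cA$ and $\cB$ with $\dim\Ext^1(\cA,\cB)\ge3$. For any two Ulrich bundles, $\Ext^3(\cA,\cB)$ is dual to $\Hom(\cB,\cA(-H))$. This group is zero, because $\cB$ is globally generated and $\cA(-H)$ has no sections. Hence $\dim\Ext^1(\cA,\cB)\ge-\chi(\cB\otimes\cA^\vee)$. Moreover \eqref{eRR} gives $\chi(\cE\otimes\cE^\vee)=-g-3$.

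If $\cE$ is stable, its moduli space has dimension at least $g+4$ at $\cE$. We take $\cA:=\cE$ and let $\cB$ be a general deformation of $\cE$.

Otherwise $\cE$ is an extension of two Ulrich line bundles $\cA$ and $\cB$, by Theorem 2.9 of \cite{CH}. Then $\chi(\cB\otimes\cA^\vee)+\chi(\cA\otimes\cB^\vee)=-g-5$. So $\cA\not\cong\cB$, and one of the two extension groups has dimension at least $3$.
\end{proof}

\end{document}
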